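# Sum-networks and the characteristic of the alphabet: a limit law and a universality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**—Every terminal of a sum-network must recover the sum, over a finite field, of all source messages. Tripathy and Ramamoorthy showed that the computation capacity can depend strongly on the characteristic $p$. In their examples it is constant outside a finite set of primes. We ask which dependence is possible in general, and prove two results. First, the capacity of every sum-network with $s$ sources converges as $p\to\infty$, with relative error $O(\log s/\log p)$ whatever the size of the network. The order $1/\log p$ is best possible. Second, the exceptional primes can be almost arbitrary. A set of primes is the set of characteristics over which some sum-network is solvable if and only if it is recursively enumerable. For every decidable set of primes, one network with four sources has a rate-1 linear code over the characteristics in the set, and capacity below 1 over all others. The upper bounds hold for arbitrary nonlinear codes.

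**Index Terms**—network coding, function computation, sum-networks, characteristic, matrix equations, tilings

## I. Introduction

A distributed system often needs an aggregate of its data rather than the data itself. The basic model for this in network coding is the *sum-network*, a directed acyclic network whose terminals all want the finite field sum of the source messages. With at most two sources or two terminals, connectivity decides whether the sum can be delivered at rate 1 [2]. In general the problem is at least as hard as multiple unicast [3].

When terminals demand messages, the capacity of a network does not depend on the alphabet [4]. Tripathy and Ramamoorthy [1] showed that sum-networks behave differently. From a Steiner triple system on $v$ points they built a network with capacity $1$ in characteristic two and $6/(v+5)$ in every odd characteristic. A sum-network therefore has a sequence of capacities $C_2,C_3,C_5,\dots$, and one wants to know how this sequence can behave.

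The known examples suggest a simple answer. The upper bounds in [1] come from ranks of fixed integer matrices modulo $p$, so they take a single value outside a finite set of primes. One might expect every network to have a generic capacity and finitely many exceptional primes. We show that a generic capacity does always exist, as a limit, but that the exceptional primes can form any decidable set. For instance, one fixed network has a rate-1 code when the characteristic is a twin prime, and capacity below 1 otherwise.

Section II reviews earlier work and lists the results, and Section III sets up the problem. Section IV proves the limit law. Section V builds a sum-network from any system of matrix equations. Sections VI and VII bound its capacity from above and below. Section VIII constructs equations with prescribed characteristics and proves the main theorem. Section IX discusses the consequences, and Section X lists open questions.

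## II. Background, Related Work and Summary of Contributions

Rai and Dey [3] constructed sum-networks that are linearly solvable exactly over a given finite or cofinite set of characteristics. Das and Rai [5] extended this to fractional rates. Scalar linear solvability can simulate any system of integer polynomial equations in commuting unknowns [3], [6]. Such a system has solutions in a finite or cofinite set of characteristics, so this method gives no other sets. The results of [1] apply to nonlinear codes as well. We know of no earlier sum-network whose capacity is shown to be nonconstant outside every finite set of primes.

Vector linear codes lead to equations in matrices. Kühne, Pendavingh and Yashfe [7] encoded such equations in matroids by von Staudt's construction, and found a matroid that is multilinear in infinitely many characteristics but not in characteristic zero. Undecidability is known for network coding solvability [8], for almost multilinear matroids [9], and for almost entropic matroids [10]. In these results the instance varies. Here the network is fixed and the field varies.

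Several of our tools come from earlier work.

- Forcing an edge to carry a partial sum is the idea of [1, Lemma 1]. Our arithmetic gadgets are a form of von Staudt's construction.
- Nonlinear codes are handled with the theorem of Gowers, Green, Manners and Tao on Marton's conjecture [11], [12].
- Computing integer sums inside a larger prime field is a standard device; see, e.g., [13].
- The use of tilings goes back to Berger [14] and to Gurevich and Koryakov [15], and we rely on Hochman's simulation theorem [16]. Our way of deriving infinitely many commutation relations from finitely many is in the spirit of Baumslag [18].

### A. Summary of contributions

- **Universality (Theorem 4).** Let $\mathcal P\subseteq\mathcal Q$ be sets of primes such that $\mathcal P$ and the complement of $\mathcal Q$ are recursively enumerable. Then some four-source network is solvable exactly over $\mathcal P$ and has capacity 1 exactly over $\mathcal Q$. This completely classifies the sets of characteristics over which a sum-network can be solvable.
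- **Limit law (Theorem 1, Proposition 1).** For every sum-network, $C_\infty=\lim_p C_p$ exists. The relative error is $O(\log s/\log p)$ for $p\ge s^2$, and its order in $p$ is optimal already for $s=4$.
- **Matrix equations (Theorem 3).** Every finite system of matrix equations gives a four-source network. Its loss of rate under arbitrary codes is, up to constant factors, the least error in rank with which the equations can be solved.

## III. Problem formulation and Preliminaries

We use the model of [1]. A sum-network is a directed acyclic graph with $s$ sources and some terminals. In an $(m,n)$ *code* over a finite field $\mathcal F$, each source holds a message in $\mathcal F^m$, and each edge carries a vector in $\mathcal F^n$ computed from the inputs of its tail. Every terminal must output the sum of the messages, for all values of the messages. The *computation capacity* is the supremum of $m/n$. The network is *solvable* if it has an $(m,m)$ code for some $m\ge1$.

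Both notions depend only on the characteristic. Indeed, an $(m,n)$ code over $\mathbb F_{p^k}$ is a $(km,kn)$ code over $\mathbb F_p$. Conversely, $k$ copies of an $(m,n)$ code over $\mathbb F_p$ form an $(m,n)$ code over $\mathbb F_{p^k}$, which is linear if the original is. We therefore work over $\mathbb F_p$ and write $C_p$ for the capacity. Messages are taken independent and uniform, and entropies are in base $p$.

**Definition 1.** A *presentation* $\Pi$ is a finite list of polynomials $R_1,\dots,R_J$ with integer coefficients in noncommuting variables $a_1,\dots,a_r$. The *defect* of a tuple $A=(A_1,\dots,A_r)$ of $m\times m$ matrices over $\mathbb F_p$ is $\max_j \operatorname{rank}R_j(A)/m$. A *solution modulo $p$* is a tuple of defect zero with $m\ge1$. We write $\delta_p(\Pi)$ for the infimum of the defect over all $m\ge1$ and all $A$.

A polynomial $P$ *vanishes modulo $p$* if it lies in the two-sided ideal generated by $p,R_1,\dots,R_J$. Since rank is subadditive, there is then a constant $K_P$ such that

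$$\operatorname{rank}P(A)\le K_P\,\varepsilon m\quad\text{for every tuple $A$ of defect $\varepsilon$.}\tag{1}$$

We use two published theorems. For random variables $X,Y$ in $\mathbb F_p^N$, let $X',Y'$ be independent copies and put
$$d[X;Y]=H(X'-Y')-\tfrac12H(X)-\tfrac12H(Y).$$
This *Ruzsa distance* is symmetric and satisfies the triangle inequality [11].

**Theorem A** ([11] for $p=2$, [12] in general). *For each prime $p$ there is a constant $\kappa_p$ with the following property. For all $N$ and all random variables $X,Y$ in $\mathbb F_p^N$, there is a subspace $G$ with $d[Y;U_G]\le\kappa_p\,d[X;Y]$, where $U_G$ is uniform on $G$.*

A *configuration* is a map from $\mathbb Z^D$ to a finite alphabet. It is *periodic* if it has finitely many translates. A *shift of finite type* is the set of configurations that avoid all translates of finitely many forbidden finite patterns.

**Theorem B** ([16]; see also [17]). *Let $X\subseteq\Sigma^{\mathbb Z^2}$ be the nonempty set of configurations avoiding all translates of a recursively enumerable list of finite patterns. Then there are $D\ge2$, a nonempty shift of finite type $Y\subseteq\Lambda^{\mathbb Z^D}$ and a map $\lambda:\Lambda\to\Sigma$ with the following property. For each $\omega\in Y$, the restriction of $\lambda\circ\omega$ to $\mathbb Z^2\times\{0\}$ lies in $X$.*

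The cited theorem says that $X$ is a factor of the $\mathbb Z^2$-subaction of a shift of finite type. The usual block recoding makes the factor map act letter by letter.

## IV. Computation capacity over large characteristics

The change of alphabet in [4] does not preserve sums. A change of alphabet that passes through the integers does, at a small cost.

**Theorem 1.** *For every sum-network with $s$ sources, the limit $C_\infty=\lim_{p\to\infty}C_p$ exists. Moreover,*
$$C_p\ge\frac{\log p}{\log (sp)}\,C_\infty\ \text{ for all }p,\qquad C_p\le\frac{\log p}{\log (p/s)}\,C_\infty\ \text{ for }p>s.$$

*Proof.* Let $\ell>s$ be a prime, and take an $(M,N)$ code over $\mathbb F_\ell$. By repeating it we may assume that $M$ and $N$ are large. Put $b=\lceil\ell/s\rceil$ and
$$m=\left\lfloor \frac{M\log b}{\log(sp)}\right\rfloor,\qquad n=\left\lceil \frac{N\log\ell}{\log p}\right\rceil .$$

Each source reads its message in $\mathbb F_p^m$ as the digits of an integer in base $sp$. This integer is less than $(sp)^m\le b^M$. The source rewrites it with $M$ digits in base $b$ and gives these digits to the code over $\mathbb F_\ell$. The edge values of that code fit into $n$ symbols of $\mathbb F_p$.

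Since $s(b-1)<\ell$, each terminal learns the sums of the base-$b$ digits as integers. It therefore learns the sum of the $s$ integers. Since $s(p-1)<sp$, no carry occurs in base $sp$. Reducing the base-$sp$ digits of this sum modulo $p$ gives the required output. Hence
$$C_p\ge\frac{\log p}{\log(sp)}\cdot\frac{\log(\ell/s)}{\log\ell}\,C_\ell .\tag{2}$$

The capacities are bounded by the number of edges. Letting $\ell\to\infty$ and then $p\to\infty$ in (2) gives $\liminf C_p\ge\limsup C_\ell$, so the limit exists. The two bounds follow by sending just one of the primes to infinity. ∎

## V. Construction of a family of sum-networks

Given a presentation $\Pi$, we build a network $\mathcal N(\Pi)$. It has four sources, whose messages are $x,y,z,u$. Put $\sigma=x+y+z+u$.

A *bottleneck* is a new edge whose tail is fed by specified sources or earlier bottlenecks, called its inputs. We use the same symbol for a bottleneck and for the vector it carries. Each bottleneck also has a *nominal value*. This is a linear expression in the messages whose coefficients are polynomials in $a_1,\dots,a_r$.

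1) *Partial sums.* For every sum $t$ of two or three of the messages, add a bottleneck $[t]$ with these sources as inputs and nominal value $t$. Add a terminal fed by $[t]$ and the remaining sources.

2) *Tests.* Let $t\in\{x,y,z,x+y\}$, and let $\mathcal G$ be a list of sources and bottlenecks that have no path from $u$. The *test* $\mathcal G\vdash t$ is a terminal fed by $\mathcal G$ and $[\sigma-t]$. Tests are added in steps 4 and 5.

3) *Variables.* For each variable $a_i$, add three bottlenecks:
   - $h_i$, with inputs $y,z$ and nominal value $y+a_iz$;
   - $h_i'$, with inputs $x,u$ and nominal value $x+a_iu$;
   - $h_i''$, with inputs $h_i,h_i'$ and nominal value $(x+y)+a_i(z+u)$.

   Add a terminal fed by $h_i''$ and $[z+u]$.

4) *Arithmetic.* Each row of Table I adds a bottleneck $g$ and a test. The inputs are specified by their nominal values, and $P,Q$ denote polynomials.

**Table I. Arithmetic steps.**

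| Row | Inputs | Nominal value of $g$ | Test |
|---|---|---|---|
| 1 | $x+Pz,\ \ y+Qz$ | $x+y+(P+Q)z$ | $g,z\vdash x+y$ |
| 2 | $x+y+Pz,\ \ y$ | $x+Pz$ | $g,z\vdash x$ |
| 3 | $x+Pz,\ \ y+z$ | $x-Py$ | $g,y\vdash x$ |
| 4 | $x-Py,\ \ y+Qz$ | $x+PQz$ | $g,z\vdash x$ |
| 5 | $x+Pz,\ \ x+y$ | $y-Pz$ | $g,z\vdash y$ |

Call $x+Pz$ an *$x$-form* of $P$, and $y+Pz$ a *$y$-form* of $P$. We start with an $x$-form of $0$, a $y$-form of $1$, and a $y$-form of each $a_i$. From an $x$-form of $P$ and a $y$-form of $Q$, rows 1–2 produce an $x$-form of $P+Q$, and rows 3–4 produce an $x$-form of $PQ$. Row 5 turns an $x$-form of $P$ into a $y$-form of $-P$. So finitely many steps produce both forms of any polynomial.

5) *Relations.* For each $j$, build a bottleneck $g_j$ with nominal value $x+R_jz$, and add the test $g_j\vdash x$.

## VI. Upper bound on the computation capacity

Fix an $(m,n)$ code over $\mathbb F_p$ for $\mathcal N(\Pi)$, not necessarily linear. The source $u$ reaches the terminal of $[x+y]$ through a single edge, so $m\le n$. Put $\Delta=n-m$. We extract matrices $A_i$ from the code and show that they nearly solve $\Pi$.

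**Lemma 1.** *Each $[t]$ determines $t$, and $H([t]\mid t)\le\Delta$. Each test $\mathcal G\vdash t$ implies $H(t\mid\mathcal G)\le\Delta$.*

*Proof.* Set the messages outside $t$ to zero. The terminal of $[t]$ then computes $t$ from $[t]$. Hence $H([t]\mid t)=H([t])-m\le\Delta$.

A test terminal computes $\sigma$ and also knows $\sigma-t$, so it knows $t$. Therefore
$$H(t\mid\mathcal G,\sigma-t)\le H([\sigma-t]\mid\sigma-t)\le\Delta .$$
The sum $\sigma-t$ contains $u$, so it is independent of $(t,\mathcal G)$ and can be dropped from the conditioning. ∎

**Lemma 2.** *For each $i$ there is an $m\times m$ matrix $A_i$ with $H(h_i\mid y+A_iz)\le(12\kappa_p+13)\Delta$.*

*Proof.* Drop the index $i$. Put $W=(y,z)$ and $W'=(x,u)$. The pairs $(W,h)$ and $(W',h')$ are independent.

The terminal in step 3 learns $x+y$ from $h''$ and $[z+u]$. By Lemma 1, $H(x+y\mid h,h',z+u)\le\Delta$. Thus
$$H(W+W'\mid h,h')\le m+\Delta .$$
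Both $H(W\mid h)$ and $H(W'\mid h')$ are at least $2m-n=m-\Delta$. Averaging over the values $\alpha$ of $h$ and $\beta$ of $h'$, we get
$$\mathbb E_{\alpha,\beta}\ d\big[(W\mid h=\alpha);\,(-W'\mid h'=\beta)\big]\le2\Delta .$$

Fix $\beta$ so that $Y=(-W'\mid h'=\beta)$ satisfies $\mathbb E_\alpha\, d[(W\mid h=\alpha);Y]\le2\Delta$. Apply Theorem A to $Y$ and the closest of the variables $(W\mid h=\alpha)$. By the triangle inequality, the resulting subspace $G\subseteq\mathbb F_p^{2m}$ satisfies
$$\mathbb E_\alpha\, d[(W\mid h=\alpha);U_G]\le E,\qquad E:=2(\kappa_p+1)\Delta .$$

Let $\pi$ be the quotient map by $G$. For any $X$ we have $d[X;U_G]=H(\pi X)+\frac12(\dim G-H(X))$. Put
$$\mu=H(\pi W\mid h),\qquad \nu=\dim G-H(W\mid h).$$
Then $\mu+\nu/2\le E$. Also $\mu\ge0$ and $\nu\ge-\mu$. It follows that $\mu+\nu\le2E$ and $\nu\ge-2E$. Since $h$ is a function of $W$, these inequalities give
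$$H(h\mid\pi W)=\mu+\nu\le2E,\qquad \dim G\ge m-\Delta-2E.\tag{3}$$

It remains to replace $G$ by the graph of a matrix. The inputs of the terminal in step 3 are functions of $(h,z,x,u)$. Setting $x=u=0$ shows that $(h,z)$ determines $y$. Hence the subspace $G_0=G\cap\{z=0\}$ satisfies
$$\dim G_0=H(y\mid\pi W,z)\le2E .$$
A complement $G_1$ of $G_0$ in $G$ projects injectively to the $z$-coordinate. So $G_1$ lies in $\{y+Az=0\}$ for some matrix $A$. Therefore
$$H(\pi W\mid y+Az)\le m-\dim G_1\le\Delta+4E .$$
Together with (3), this gives $H(h\mid y+Az)\le\Delta+6E$. ∎

Substitute these matrices in all nominal values. If $g$ has nominal value $L$, define its *error* as $\epsilon(g)=H(g\mid L)$. Sources have error zero.

**Lemma 3.** *A bottleneck $g$ added by Table I, with inputs $g'$ and $g''$, has $\epsilon(g)\le\epsilon(g')+\epsilon(g'')+2\Delta$.*

*Proof.* Let $L,L',L''$ be the nominal values of $g,g',g''$, and let the test be $g,w\vdash t$. Each row of the table has three properties:

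- $L$ is a function of $(L',L'')$.
- $L=t+Mw$ for a matrix $M$, and $t,w$ are independent.
- $(L',L'',w)$ determines $(x,y,z)$. By counting dimensions, $w$ is independent of $(L',L'')$.

By the second property and Lemma 1,
$$H(g\mid L,w)=H(g\mid w)+H(t\mid g,w)-H(t\mid w)\le n+\Delta-m=2\Delta .$$
By the other two properties,
$$I(g;w\mid L)\le I(g;w\mid L',L'')\le H(g\mid L',L'')\le\epsilon(g')+\epsilon(g'').$$
The sum of the two left-hand sides is $\epsilon(g)$. ∎

**Theorem 2.** *There is a constant $K=K(\Pi,p)$ with the following property. If $\mathcal N(\Pi)$ has an $(m,n)$ code over $\mathbb F_p$, then there are $m\times m$ matrices with $\operatorname{rank}R_j(A)\le K(n-m)$ for all $j$.*

*Proof.* By Lemmas 1–3 and induction along the construction, each $g_j$ has error at most a constant times $\Delta$. The test $g_j\vdash x$ then gives
$$\operatorname{rank}R_j(A)=H\big(x\mid x+R_j(A)z\big)\le H(x\mid g_j)+\epsilon(g_j)\le\Delta+\epsilon(g_j).\qquad∎$$

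## VII. Linear network codes for constructed sum-networks

Linear codes match this upper bound up to a constant factor.

**Theorem 3.** *Let $\Pi$ be a presentation with $J$ relations, and let $p$ be a prime.*

1. *$\mathcal N(\Pi)$ is solvable in characteristic $p$ if and only if $\Pi$ has a solution modulo $p$. In that case it has a rate-1 linear code.*
2. *Its capacity satisfies $C_p\le1$ and*
$$\frac{\delta_p(\Pi)}{K}\le\frac1{C_p}-1\le J\,\delta_p(\Pi).$$
*In particular, $C_p=1$ if and only if $\delta_p(\Pi)=0$.*

*Proof.* Take any $m\times m$ matrices $A$, and let each bottleneck carry its nominal value. This value is a linear function of the nominal values of its inputs.

The terminals of step 1 are clearly satisfied. The terminal of step 3 uses $\sigma=h_i''+(1-A_i)(z+u)$. A test in Table I recovers $t=g-Mw$ and adds $\sigma-t$.

The test $g_j\vdash x$ needs only $R_j(A)z$ in addition. This vector is described by $\operatorname{rank}R_j(A)$ linear functions of $z$, which we append to the bottleneck $[y+z+u]$. We obtain a linear code with
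$$n=m+\sum_j\operatorname{rank}R_j(A).$$
Both assertions follow from this code and Theorem 2. ∎

The same gadgets show that the order of the error in Theorem 1 cannot be improved.

**Proposition 1.** *There is an absolute constant $c>0$ such that, for every prime $q$, there are two four-source networks with the following capacities. The first has $C_q=1$ and $C_\infty\le1-c/\log q$. The second has $C_\infty=1$ and $C_q\le1-c/\log q$.*

*Proof.* Use no variables, so that Lemma 2 is not needed. Build one $y$-form of the integer $2$. Then build an $x$-form $g$ of $q$ from the binary digits of $q$, by repeatedly doubling and, when needed, adding $1$.

This takes $O(\log q)$ steps. Each step has one input from the previous step, and one input of error $O(\Delta)$. By Lemma 3, $\epsilon(g)=O(\Delta\log q)$, with an absolute constant in every characteristic.

For the first network, add the test $g\vdash x$. The nominal code has rate 1 in characteristic $q$. In any other characteristic, $m=H(x\mid x+qz)\le\Delta+\epsilon(g)$.

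For the second network, add the test $g,x\vdash z$ instead. The nominal code has rate 1 outside characteristic $q$. In characteristic $q$, we have $m=H(z\mid x+qz,x)\le\Delta+\epsilon(g)$.

In both cases the inequality gives $m/n\le1-c/\log q$. ∎

## VIII. Presentations with prescribed characteristics

By Theorem 3, it remains to write matrix equations that read the characteristic and run a computation on it. We obtain them from tilings.

### A. From tilings to matrix equations

**Definition 2.** A *labelled shift* is a shift of finite type $Y\subseteq\Lambda^{\mathbb Z^D}$ together with a labelling $\lambda:\Lambda\to\{\mathtt I,\mathtt Z,\mathtt N,\mathtt B\}$. A *row* is a line parallel to the first axis.

A *probe of length $k\ge0$* consists of $k+2$ consecutive cells of a row. The first is not labelled $\mathtt I$, the next $k$ are labelled $\mathtt I$, and the last is labelled $\mathtt Z$ or $\mathtt N$. The probe *passes modulo $p$* if it ends in $\mathtt Z$ and $p\mid k$, or if it ends in $\mathtt N$ and $p\nmid k$. We write $Y_p$ for the set of configurations in $Y$ whose probes all pass modulo $p$.

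We represent the symbol in each cell by a family of idempotent matrices. The difficulty is to make idempotents at all distances commute, using only finitely many relations. To do this we split each symbol into two shares, in two independent ways. A share from one splitting can then be translated while a share from the other is held fixed.

Identify $\Lambda$ with a cyclic group, and let $\mathbf 1_k$ be the $k$-th unit vector of $\mathbb Z^D$. The presentation $\Pi(Y)$ has the following variables:

- $\tau_k$ for $1\le k\le D$;
- $\rho_{ijk}$ for $i\in\{1,2\}$, $j\in\{3,4\}$ and $1\le k\le D$;
- two-sided inverses of all the $\tau_k$ and $\rho_{ijk}$;
- $f_{i,\alpha}$ for $1\le i\le4$ and $\alpha\in\Lambda$;
- $c$ and $d$.

For $v\in\mathbb Z^D$ and a polynomial $g$, write $g(v)=\tau^vg\tau^{-v}$, where $\tau^v=\tau_1^{v_1}\cdots\tau_D^{v_D}$. The relations are as follows.

**(R1)** The $\tau_k$ commute with each other and with every $\rho_{ijk}$.

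**(R2)** All the $f_{i,\alpha}$ commute. For each $i$, they are orthogonal idempotents with sum $1$. For each $\alpha$,
$$\sum_\beta f_{1,\beta}f_{2,\alpha-\beta}=\sum_\beta f_{3,\beta}f_{4,\alpha-\beta}.$$
We denote the left side by $e_\alpha$.

**(R3)** $\rho_{ijk}$ commutes with every $f_{i,\alpha}$, and $\rho_{ijk}f_{j,\alpha}\rho_{ijk}^{-1}=f_{j,\alpha}(\mathbf 1_k)$.

**(R4)** $e_w=0$ for every forbidden pattern $w$. Here $e_w=\prod_v e_{w(v)}(v)$, in some fixed order.

**(R5)** Let $e_{\mathtt I},e_{\mathtt Z},e_{\mathtt N}$ be the sums of the $e_\alpha$ with the given label, and let $c^-=c(-\mathbf 1_1)$. Then
$$(1-e_{\mathtt I})c=0,\quad e_{\mathtt I}(c-c^--1)=0,\quad e_{\mathtt Z}c^-=0,\quad e_{\mathtt N}(c^-d-1)=0 .$$

**Lemma 4.** *The relations imply that the $e_\alpha(v)$ are commuting idempotents. If a finite pattern $w$ occurs in no configuration of $Y_p$, then $e_w$ vanishes modulo $p$.*

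*Proof.* By (R2), the $e_\alpha$ are orthogonal idempotents with sum $1$. Let $i\in\{1,2\}$ and $j\in\{3,4\}$. Conjugation by $\rho_{ijk}$ fixes $f_{i,\alpha}(v)$ and sends $f_{j,\beta}(v')$ to $f_{j,\beta}(v'+\mathbf 1_k)$. These two elements commute when $v=v'$. Hence they commute for all $v$ and $v'$. Now express $e_\alpha(v)$ through $f_1,f_2$, and $e_\beta(v')$ through $f_3,f_4$. It follows that $e_\alpha(v)$ and $e_\beta(v')$ commute.

Next let $w$ be a probe on the cells $0,\dots,k+1$ of a row. The first two relations in (R5) give $e_wc(0)=0$ and $e_wc(l)=e_wc(l-1)+e_w$ for $1\le l\le k$. Thus $e_wc(k)=ke_w$. If the probe ends in $\mathtt Z$, then $ke_w=0$. If it ends in $\mathtt N$, then $e_w=k\,e_w\,d(k+1)$. In either case $e_w$ vanishes modulo $p$ when the probe fails.

Finally, suppose that $w$ occurs in no configuration of $Y_p$. By compactness, there is a finite box such that every extension $w'$ of $w$ to the box contains a forbidden pattern or a failing probe. Then $e_w=\sum_{w'}e_{w'}$ vanishes modulo $p$. ∎

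**Lemma 5.** *For every labelled shift $Y$ and prime $p$, the following hold.*

1. *$\delta_p(\Pi(Y))=0$ if and only if $Y_p\ne\em$.*
2. *If $\Pi(Y)$ has a solution modulo $p$, then $Y_p$ contains a periodic configuration.*
3. *Let $\omega\in Y_p$ be periodic, with no row labelled entirely $\mathtt I$. Then there is a solution modulo $p$ in which $e_\alpha\neq0$ exactly for the symbols $\alpha$ that occur in $\omega$.*

*Proof.* Suppose that $Y_p$ is empty. Lemma 4, applied to the empty pattern, shows that $1$ vanishes modulo $p$. Then $\delta_p>0$ by (1). This proves one direction of part 1.

For part 2, decompose $\mathbb F_p^m$ into joint eigenspaces of the commuting idempotents $e_\alpha(v)$. Each nonzero eigenspace defines a configuration, which lies in $Y_p$ by Lemma 4. There are at most $m$ such configurations, and the $\tau_k$ permute them by translation. So they are periodic.

For the remaining claims, let $T=(\mathbb Z/N)^D$, and let $\omega:T\to\Lambda$ be any map. Let $\Xi$ be the set of tuples $(\theta,r_1,r_2,r_3,r_4)$, where $\theta\in T$ and the maps $r_i:T\to\Lambda$ satisfy
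$$r_1+r_2=r_3+r_4=\omega .$$
For $i\in\{1,2\}$ and $j\in\{3,4\}$, the triple $(\theta,r_i,r_j)$ is a free system of coordinates on $\Xi$. Define operators on the functions $\Xi\to\mathbb F_p$ as follows.

- $f_{i,\alpha}$ multiplies by the indicator of $r_i(\theta)=\alpha$.
- $\tau_k$ substitutes $\theta+\mathbf 1_k$ for $\theta$.
- $\rho_{ijk}$, in the coordinates $(\theta,r_i,r_j)$, substitutes $r_j(\,\cdot+\mathbf 1_k)$ for $r_j$.

Relations (R1)–(R3) hold exactly, and $e_\alpha(v)$ multiplies by the indicator of $\omega(\theta+v)=\alpha$.

Let $c$ multiply by the number of consecutive labels $\mathtt I$ ending at $\theta$, taken modulo $p$. Let $d$ be the inverse of $c^-$ where $c^-\ne0$, and zero elsewhere. Each relation in (R4) and (R5) is then multiplication by a function of $\theta$. Its normalized rank is the fraction of $\theta$ at which that function is nonzero.

For part 3, take $N$ to be a period of the given configuration, and count runs of $\mathtt I$ cyclically. All relations then hold.

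To finish part 1, restrict any configuration in $Y_p$ to a cube of side $N$, and count runs inside the cube. A relation can fail only within bounded distance of the boundary, or at the first cell of a row that is not labelled $\mathtt I$. The defect is therefore $O(1/N)$. ∎

### B. Two labelled shifts

**Lemma 6.** *Let $\mathcal Q$ be a set of primes whose complement is recursively enumerable. There is a presentation $\Pi_2$ that has no solution modulo any prime, and for which $\delta_p(\Pi_2)=0$ if and only if $p\in\mathcal Q$.*

*Proof.* Enumerate the primes outside $\mathcal Q$. Let $\mathcal K$ be the set of powers $q^t$, with $t\ge1$, such that $q$ is listed within $t$ steps. This set is decidable, and $p$ divides one of its members if and only if $p\notin\mathcal Q$.

For $k\ge1$, put $w_k=\mathtt B\,\mathtt I^k\,\mathtt N$ if $k\in\mathcal K$, and $w_k=\mathtt B\,\mathtt I^k\,\mathtt B$ otherwise. Let $X\subseteq\{\mathtt I,\mathtt N,\mathtt B\}^{\mathbb Z^2}$ consist of the configurations with two properties:

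- Every probe has its length in $\mathcal K$.
- For every $k\ge1$, every square of side $2^{k+2}$ contains $w_k$ in one of its rows.

These conditions forbid a decidable set of finite patterns. The set $X$ is nonempty. To see this, fill row $0$ with $\mathtt B$, and fill each row whose index is an odd multiple of $2^{k-1}$ with repetitions of $w_k$.

Let $Y$ be the labelled shift given by Theorem B. If $p\in\mathcal Q$, all probes pass, so $Y_p=Y\neq\emptyset$. If $p\notin\mathcal Q$, every configuration contains a failing probe, so $Y_p=\emptyset$. No configuration is periodic, because each contains arbitrarily long finite runs of $\mathtt I$. By Lemma 5, $\Pi_2=\Pi(Y)$ has the required properties. ∎

**Lemma 7.** *Let $\mathcal P$ be a recursively enumerable set of primes. There is a presentation $\Pi_1$, with a distinguished polynomial $e$, such that the following hold.*

1. *For every $p$ there is a solution modulo $p$ with $e=0$.*
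2. *For $p\in\mathcal P$ there is a solution modulo $p$ with $e\ne0$.*
3. *For $p\notin\mathcal P$ and each $k\ge1$, there is a constant $K_k$ such that every tuple of defect $\varepsilon$ has $\operatorname{rank}e\le(1/k+K_k\varepsilon)m$.*

*Proof.* Take a deterministic Turing machine with a one-sided tape and inputs of the form $\mathtt I^k\mathtt Z$. Choose it so that it halts exactly when $k\in\mathcal P$, and never halts before reading $\mathtt Z$.

We use the standard tiling by space-time diagrams, with $D=2$. A cell is either *outside* or *inside*. An inside cell holds a tape letter, possibly the head with its state, and a flag. The local rules are these.

- No $2\times2$ block has exactly three inside cells. So the inside cells form rectangles, possibly unbounded.
- An inside cell is flagged exactly when the cell below it is outside. Adjacent flagged cells follow the format $\mathtt I\cdots\mathtt I\,\mathtt Z$ followed by blanks.
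- A flagged cell holds the head exactly when its left neighbour is outside. In that case it holds the letter $\mathtt I$ and the initial state. We call this symbol the *seed*.
- Each row of a rectangle follows from the row below by one step of the machine. The head cannot leave the rectangle sideways, and a halted head stays in place.
- A head that has not halted has an inside cell above it.

Flagged cells with letter $\mathtt I$ or $\mathtt Z$ receive that label, and all other cells are labelled $\mathtt B$. Let $Y$ be this labelled shift. Put $\Pi_1=\Pi(Y)$, and let $e$ be the idempotent of the seed.

Part 1 follows from Lemma 5, applied to the configuration in which every cell is outside. For part 2, take a rectangle containing the halting computation on $\mathtt I^p\mathtt Z$. Surround it by outside cells, repeat it periodically, and apply Lemma 5 again.

For part 3, suppose that a configuration in $Y_p$ has two seeds in one column. The rectangle of the lower seed has finite height, so its computation halts. Its input is therefore $\mathtt I^q\mathtt Z$ with $q\in\mathcal P$. The bottom row, together with the outside cell on its left, contains a probe of length $q$ ending in $\mathtt Z$. This probe passes, so $p\mid q$. Hence $p=q\in\mathcal P$.

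Now let $p\notin\mathcal P$. By Lemma 4, the conjugates $e^{(l)}=\tau_2^l\,e\,\tau_2^{-l}$, for $1\le l\le k$, are orthogonal idempotents modulo $p$. Substitute a tuple of defect $\varepsilon$.

The block matrix $(e^{(l)}e^{(l')})_{l,l'}$ is a product of a $km\times m$ matrix and an $m\times km$ matrix, so it has rank at most $m$. By (1), it differs by a matrix of rank $O_k(\varepsilon m)$ from the block diagonal matrix with blocks $e^{(l)}$. Again by (1), each of these blocks has rank at least $\operatorname{rank}e-O_k(\varepsilon m)$. Thus $k\operatorname{rank}e\le m+O_k(\varepsilon m)$. ∎

### C. The universality theorem

**Theorem 4.** *Let $\mathcal P\subseteq\mathcal Q$ be sets of primes such that $\mathcal P$ and the complement of $\mathcal Q$ are recursively enumerable. There is a sum-network with four sources that behaves as follows over every finite field of characteristic $p$.*

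1. *If $p\in\mathcal P$, it has a rate-1 linear code, and its capacity is 1.*
2. *If $p\in\mathcal Q\setminus\mathcal P$, its capacity is 1, but it is not solvable.*
3. *If $p\notin\mathcal Q$, its capacity is strictly less than 1.*

*Proof.* Take $\Pi_1$ and $e$ from Lemma 7, and $\Pi_2$ from Lemma 6, on disjoint sets of variables. Let $\Pi$ consist of the relations of $\Pi_1$, together with
$$R-b_R\,e\,b_R'\qquad\text{for each relation $R$ of }\Pi_2,$$
where $b_R$ and $b_R'$ are new variables. Such a relation can be satisfied exactly when $\operatorname{rank}R\le\operatorname{rank}e$.

Direct sums of copies preserve normalized ranks. So tuples for $\Pi_1$ and $\Pi_2$ can always be brought to a common size.

Let $p\in\mathcal Q$. Combine a solution of $\Pi_1$ having $e=0$ with tuples of arbitrarily small defect for $\Pi_2$. This shows that $\delta_p(\Pi)=0$.

Let $p\in\mathcal P$. Take a solution of $\Pi_1$ with $\operatorname{rank}e=\gamma m>0$. Since $p\in\mathcal Q$, there is a tuple for $\Pi_2$ of defect at most $\gamma$. Together they extend to a solution of $\Pi$.

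Let $p\notin\mathcal P$. By Lemma 7, a tuple of defect $\varepsilon$ for $\Pi$ restricts to a tuple for $\Pi_2$ whose defect is at most
$$\frac1k+(K_k+1)\varepsilon\qquad\text{for every }k .$$
If $\varepsilon=0$, this gives a solution of $\Pi_2$, which is impossible. So $\Pi$ has no solution modulo $p$. If $\delta_p(\Pi)=0$, then letting $\varepsilon\to0$ and afterwards $k\to\infty$ gives $\delta_p(\Pi_2)=0$. This forces $p\in\mathcal Q$.

Thus $\Pi$ has a solution modulo $p$ exactly for $p\in\mathcal P$, and $\delta_p(\Pi)=0$ exactly for $p\in\mathcal Q$. By Theorem 3, $\mathcal N(\Pi)$ is the required network. ∎

## IX. Discussion and comparison with prior work

Theorem 4 settles which sets of characteristics can occur for solvability.

**Corollary 1.** *A set of primes is the set of characteristics over which some sum-network is solvable if and only if it is recursively enumerable. The same holds for solvability by vector linear codes. Four sources suffice.*

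*Proof.* For a fixed network, one can enumerate and check all $(m,m)$ codes, or all linear ones, over all prime fields. So both sets are recursively enumerable. For the converse, apply Theorem 4 with $\mathcal Q$ the set of all primes. ∎

**Corollary 2.** *For every decidable set $\mathcal P$ of primes, some four-source network has a rate-1 linear code for $p\in\mathcal P$ and has $C_p<1$ for $p\notin\mathcal P$. If $\mathcal P$ and its complement are both infinite, then $C_p$ takes infinitely many values.*

*Proof.* Take $\mathcal Q=\mathcal P$ in Theorem 4. If $\mathcal P$ is infinite, then $C_\infty=1$ by Theorem 1. The values $C_p<1$ along an infinite complement then converge to 1. ∎

Examples are the primes congruent to $1$ modulo $4$, the twin primes and the Mersenne primes. Undecidable choices of $\mathcal P$ or $\mathcal Q$ are also allowed. They give fixed networks for which no algorithm can tell, from the characteristic alone, whether the network is solvable or whether its capacity is 1.

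### A. Comparison with prior work

The sets of characteristics obtained in [1], [3] and [5] are finite or cofinite. Theorem 4 removes this restriction. Unlike the linear-coding results of [3] and [5], its negative assertions cover all codes.

Theorem 1 shows that the large gaps found in [1] can occur only at primes that are small compared with the number of sources. If $p\ge s^2$, then
$$\tfrac23\,C_\infty\le C_p\le2\,C_\infty$$
for every network with $s$ sources.

The theorem also reveals an asymmetry. The Steiner networks of [1] have $C_2/C_\infty$ of order $\sqrt s$. In the opposite direction, $C_\infty/C_2$ never exceeds $\log_2(2s)$ when $C_2>0$.

Finally, the gap $1-C_p$ in Theorem 4 is positive for $p\notin\mathcal Q$, but it is not uniform in $p$. This is unavoidable. Whenever $\mathcal Q$ is infinite, Theorem 1 forces $1-C_p=O(1/\log p)$.

## X. Conclusions and Future Work

The computation capacity of a sum-network converges as the characteristic grows, and the worst-case error for four sources has order $1/\log p$. Within this margin, a single network can distinguish any decidable set of primes from its complement. For exact solvability, the possible sets of characteristics are precisely the recursively enumerable ones.

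For capacity, our classification is not complete. We realize every complement of a recursively enumerable set as $\{p:C_p=1\}$. The definition of capacity only shows that such a set lies in the class $\Pi^0_2$ of the arithmetical hierarchy, and we do not determine which further sets occur. Two other questions remain. One is whether three sources suffice in Theorem 4. The other is whether the ratio $C_\infty/C_2$ can really grow like $\log s$.
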